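\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,total={5.5in,8in}]{geometry}
\usepackage[small]{titlesec}
\titlelabel{\thetitle.\enspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\normmul[1]{\lVert#1\rVert_{\rm m}}
\newcommand\normproj[1]{\lVert#1\rVert_{\wedge}}
\newcommand\eps{\epsilon}
\renewcommand\hat{\widehat}
\DeclareMathOperator{\block}{block}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand\ex{\mathop{\mathbf{E}}\nolimits}

\begin{document}

\begin{center}
{\large\bf Idempotent Schur multipliers in any number of variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
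\vskip24pt

\begin{abstract}
Say that a boolean tensor is blocky if it is computed by a reversible automaton that reads the coordinates in order and has arbitrarily many states, only one of which accepts. These tensors are the contractive idempotents among multilinear Schur multipliers. We prove that every integer tensor of Schur multiplier norm at most $\gamma$ is a signed sum
\[A=\sum_{i=1}^L\pm B_i\]
of $L=2^{O(\gamma^4)}$ blocky tensors. The bound does not depend on the number of variables, and it cannot be lowered below $2^{\Omega(\gamma)}$. Our construction specializes both to the Cohen--Host idempotent theorem for discrete groups and to the recent solution of the Katavolos--Paulsen problem for matrices. We also characterize the idempotent Herz--Schur multipliers of an arbitrary discrete group as the boolean coefficients of its uniformly bounded representations. Finally, we show that the idempotent theorem is false for the projective tensor norm in three variables.
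\end{abstract}

\section{Introduction}

Cohen's idempotent theorem~\cite{cohen} says that a boolean function on an abelian group is the Fourier transform of a measure only if it is a finite signed sum of indicators of cosets. B.~Host~\cite{host} proved the same for coefficients $f(x)=\langle\rho(x)\xi,\eta\rangle$ of unitary representations of nonabelian groups. B.~Green and T.~Sanders~\cite{gs}, and then Sanders~\cite{sanders} for finite nonabelian groups, bounded the number of cosets in terms of $\norm\xi\norm\eta$ alone.

A.~Katavolos and V.~Paulsen~\cite{kp} asked for the analogue of this theorem for matrices, and the same question arose in communication complexity~\cite{hhh}. A boolean matrix is \emph{blocky} if any two of its rows are equal or have disjoint supports. M.~K.~Goh and H.~Hatami~\cite{gh} wrote every $N\times N$ integer matrix of Schur multiplier norm at most $\gamma$ as a signed sum of $2^{O(\gamma^7)}(\log N)^2$ blocky matrices. C.~Beke, Goh, Hatami, S.~Jaffe, and D.~Naylor~\cite{bghjn} then settled the problem, with the bound $2^{O(\gamma^4)}$.

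In the matrix theorem, a vector is acted on twice, by arbitrary contractions. In the group theorem, it may be acted on any number of times, but only by unitaries. We prove an idempotent theorem for products of arbitrarily many arbitrary contractions.

\paragraph{Blocky tensors and Schur multipliers.}
Let $d\ge2$. A \emph{tensor} is a function $A:X_1\times\cdots\times X_d\to\CC$, where the sets $X_j$ may be infinite. Its \emph{Schur multiplier norm} is
\[\normmul A=\inf\prod_{j=1}^d\sup_{x\in X_j}\norm{T_j(x)},\]
the infimum being over all factorizations
\begin{equation}\label{eqfactor}
A(x_1,\ldots,x_d)=T_d(x_d)\cdots T_1(x_1)
\end{equation}
by operators $T_j(x):H_{j-1}\to H_j$ between Hilbert spaces with $H_0=H_d=\CC$. The tensors of finite norm are called \emph{Schur multipliers}, and they form a Banach algebra under the entrywise product. For $d=2$ the norm is the $\gamma_2$ norm, which equals the usual Schur multiplier norm by a theorem of Grothendieck (see~\cite{pisierbook}). For general $d$, K.~Juschenko, I.~G.~Todorov, and L.~Turowska~\cite{jtt} showed that these are the tensors for which the weighted matrix product
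\[(M_1,\ldots,M_{d-1})\mapsto\Bigl(\sum_{x_2,\ldots,x_{d-1}}A(x_1,\ldots,x_d)\prod_{j<d}M_j(x_j,x_{j+1})\Bigr)_{x_1,x_d}\]
is completely bounded. We thus ask the question of~\cite{kp,gh} for every $d$:
\begin{quote}
\textsl{Which boolean tensors are Schur multipliers?}
\end{quote}

We call a boolean tensor $B$ \emph{blocky} if there are a set $Q$, elements $p,q\in Q$, and partial injections $\pi_{j,x}$ from $Q$ to itself such that $B(x_1,\ldots,x_d)=1$ exactly when
\[\pi_{d,x_d}\circ\cdots\circ\pi_{1,x_1}(p)=q.\]
When $d=2$ this reads $\pi_{1,x_1}(p)=\pi_{2,x_2}^{-1}(q)$, and we recover the blocky matrices. The $j$th \emph{flattening} of a tensor is the matrix with the same entries whose rows are indexed by $(x_1,\ldots,x_j)$ and whose columns are indexed by $(x_{j+1},\ldots,x_d)$.

\begin{proposition}\label{propcontractive}
A boolean tensor $A$ has $\normmul A\le1$ if and only if it is blocky, and this happens if and only if all of its flattenings are blocky matrices.
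\end{proposition}

\begin{proof}
Partial injections act as contractions on $\ell^2(Q)$, so blocky tensors have norm at most $1$. If $\normmul A\le1$, then each flattening has norm at most $1$, and is blocky by a theorem of L.~Livshits~\cite{liv}. Now suppose that $A\ne0$ has blocky flattenings. Let $Q$ be the disjoint union, over $0\le j\le d$, of the sets of nonzero functions of the form $A(x_1,\ldots,x_j,\cdot)$. Let $\pi_{j,x}$ send such a function $g$ of $(x_j,\ldots,x_d)$ to $g(x,\cdot)$, whenever the latter is nonzero. This map is injective because distinct rows of a flattening have disjoint supports. Take $p=A$ and $q=1$.
\end{proof}

Extending the terminology of~\cite{gh}, we let the \emph{block complexity} $\block(A)$ be the least number of terms in an expression of $A$ as a signed sum of blocky tensors. The triangle inequality gives $\normmul A\le\block(A)$, and our main result is a converse.

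\begin{theorem}[Main theorem]\label{thmmain}
There is an absolute constant $C$ such that, for every $d\ge2$, every integer tensor $A$ in $d$ variables with $\normmul A\le\gamma$ satisfies
\[\block(A)\le2^{C\gamma^4}.\]
\end{theorem}

So the idempotent Schur multipliers in $d$ variables are the boolean tensors that are finite signed sums of contractive idempotents, and the bound of~\cite{bghjn} for $d=2$ holds for all $d$ at once. The independence of $d$ is the main difficulty, since an argument that treats the variables one at a time multiplies the number of terms at each of them. An exponential dependence on $\gamma$ is unavoidable.

\begin{proposition}\label{proplower}
For every $m\ge2$ there is a boolean tensor $A$ with $\normmul A=O(\log m)$ and $\block(A)>m$.
\end{proposition}

\paragraph{Herz--Schur multipliers.}
A function $f$ on a discrete group $G$ is a \emph{Herz--Schur multiplier} if the matrix $(f(yu))_{y,u\in G}$ is a Schur multiplier. These are the completely bounded multipliers of the Fourier algebra. The Cohen--Host theorem does not extend to them: the indicator of an infinite free generating set of a free group is a counterexample. The problem of characterizing the idempotent ones is noted, for instance, in~\cite{mptt}. The theorem of~\cite{bghjn} decomposes the matrix $(f(yu))$, but the summands need not respect the group structure. We obtain the following characterization, for which inverses are not needed.

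\begin{theorem}\label{thmherz}
Let $G$ be a group or a monoid, and let $f:G\to\ZZ$. The matrix $(f(yu))_{y,u\in G}$ is a Schur multiplier if and only if
\[f(u)=\langle\rho(u)\xi,\eta\rangle\]
for a uniformly bounded representation $\rho$ of $G$ on a Hilbert space. If the matrix has norm at most $\gamma$, then $\sup_u\norm{\rho(u)}$, $\norm\xi$, and $\norm\eta$ can be bounded in terms of $\gamma$ alone.
\end{theorem}

Integrality is essential here, as U.~Haagerup showed that free groups carry Herz--Schur multipliers that are not coefficients of uniformly bounded representations (see~\cite{pisier}). Together with Host's theorem, Theorem~\ref{thmherz} shows that on a unitarizable group every idempotent Herz--Schur multiplier is a finite signed sum of coset indicators. For free monoids it gives a second answer to the question above.

\begin{corollary}\label{corflat}
An integer tensor is a Schur multiplier if and only if each of its flattenings is.
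\end{corollary}

\paragraph{The projective norm.}
There is another standard extension of the Schur multiplier norm to three variables, which is used for multiple operator integrals~\cite{peller}. The \emph{integral projective norm} $\normproj A$ is the least total variation of a measure $\mu$, on the compact space of triples $(a,b,c)$ of functions bounded by $1$ in modulus, such that
\[A(x,y,z)=\int a(x)b(y)c(z)\,d\mu(a,b,c).\]
In two variables, Grothendieck's inequality makes the corresponding norm equivalent to $\normmul\cdot$. In three, the idempotent theorem tells them apart.

\begin{theorem}\label{thmproj}
For every $\eps>0$ there is a boolean tensor $A$ on $\NN^3$ with $\normproj A\le1+\eps$ that is not a finite linear combination of boolean tensors $B$ with $\normproj B\le1$.
\end{theorem}

\paragraph{Definitions and notation.}
Logarithms are natural. We write $\Sigma^*$ for the set of finite words over an alphabet $\Sigma$, and $\varnothing$ for the empty word. If $w=x_1\cdots x_N$ and $0\le s\le t\le N$, then $w[s,t]=x_{s+1}\cdots x_t$. The \emph{shift} of a function $g$ on $\Sigma^*$ by a word $u$ is $g_u(w)=g(uw)$. A boolean function on $\Sigma^*$ is \emph{blocky} if it is the indicator of
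\[\{x_1\cdots x_N:N\ge0,\ \pi_{x_N}\circ\cdots\circ\pi_{x_1}(p)=q\}\]
for some partial injections $\pi_x$ of a set $Q$ and some $p,q\in Q$. We refer to the elements of $Q$ as the states of a \emph{reversible automaton}.

\section{Weights and atoms}\label{secatoms}

In this section and the next two, we fix an integer $n\ge20$, a real Hilbert space $H$, a vector $\eta\in H$ with $\norm\eta\le1$, and a contraction $T_x$ on $H$ for each $x\in\Sigma$. For $w=x_1\cdots x_N$ and $v\in H$, put
\[T_w=T_{x_N}\cdots T_{x_1}\qquad\hbox{and}\qquad\hat v(w)=\langle T_wv,\eta\rangle.\]
Then $\norm{\hat v}_\infty\le\norm v$, and the function associated with $T_uv$ is the shift $\hat v_u$. For integers $0\le e\le n$, let
\[\eps_e=3^{e-n}/100,\qquad\hbox{and set}\qquad\delta=\eps_0/n^2.\]
Since $n\ge20$, we have $\log(1/\delta)\le2n$.

We say that $v$ \emph{$e$-represents} a function $g:\Sigma^*\to\ZZ$ if $\norm{\hat v-g}_\infty\le\eps_e$. The vectors that do so form a convex set. If $v$ and $v'$ represent different integer functions, then $\norm{v-v'}\ge0.98$, and whenever $\norm{v-v'}\ge0.98$, the parallelogram law gives
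\begin{equation}\label{eqmid}
\Bigl\lVert\frac{v+v'}2\Bigr\rVert^2\le\frac{\norm v^2+\norm{v'}^2}2-0.24.
\end{equation}

For $g\ne0$, the \emph{weight} of the pair $(g,e)$ is
\[\ell_e(g)=\min\bigl\{\lceil20\norm v^2\rceil-4:v\hbox{ $e$-represents }g\bigr\},\]
and a vector attaining the minimum is a \emph{witness} for $(g,e)$. We also put $\ell_e(0)=0$. Weights do not increase when $e$ is increased or $g$ is shifted. A vector representing a nonzero function has norm at least $0.99$, so a witness $v$ satisfies
\begin{equation}\label{eqweight}
\ell_e(g)\ge16\qquad\hbox{and}\qquad\norm v^2\le\frac{\ell_e(g)+4}{20}\le\frac{\ell_e(g)}{16}.
\end{equation}

The \emph{height} of $(g,e)$ is $e+\ell_e(g)$. A \emph{decomposition} of $(g,e)$ is a list $(b_1,\ldots,b_r;e')$, where $e\le e'\le n$ and the $b_j$ are nonzero integer functions with sum $g$. Zero functions are always dropped from such lists. The \emph{pieces} of the decomposition are the pairs $(b_j,e')$, and its \emph{score} is
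\[e'+\sum_{j=1}^r\ell_{e'}(b_j).\]
The term $e'$ charges for lost accuracy, while the $-4$ in the definition of weight rewards the splitting of a vector into nearly orthogonal parts. Shifting a decomposition does not increase its score.

An \emph{atom} is a pair $(a,e)$ of height at most $n$, with $a\ne0$, that has no decomposition of score smaller than its height. For each pair of height at most $n$ we fix a decomposition of minimal score, which we call \emph{optimal}; for an atom $(a,e)$ we choose $(a;e)$. By the pieces of a pair we mean those of its optimal decomposition. Note that $e\le n-16$ for every atom, so there is always room to increase $e$ by $1$.

If $\alpha=(a,e)$ is an atom and $x\in\Sigma$, we write $\alpha_x=(a_x,e)$. The step $(\alpha,x)$ is \emph{calm} if $\alpha_x$ is an atom of the same weight as $\alpha$. Otherwise it is a \emph{break}.

\begin{proposition}\label{propatoms}
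The following statements hold.
\begin{itemize}\setlength\itemsep{-2pt}
\item[i)] Every piece of an optimal decomposition is an atom.
\item[ii)] If $(\alpha,x)$ is a break, then the optimal decomposition of $\alpha_x$ has score smaller than the height of $\alpha$, and each of its pieces has smaller weight than $\alpha$.
\item[iii)] If $(\alpha,x)$ and $(\alpha',x)$ are calm and $\alpha_x=\alpha'_x$, then $\alpha=\alpha'$.
\end{itemize}
\end{proposition}

\begin{proof}
The height of a piece is at most the score. If a piece had a decomposition of score smaller than its height, then substituting this decomposition for the piece would lower the total score, since the weights of the other pieces do not increase with the index. This proves (i). At a break, either $\alpha_x$ has smaller height than $\alpha$, or it has the same height and is not an atom. This gives the first claim of (ii), and the second follows because indices do not decrease. For (iii), note that $\alpha$ and $\alpha'$ have the same index $e$ and the same weight $\ell$. If they were different, with witnesses $v$ and $v'$, then by~\eqref{eqmid} the vector $T_x(v+v')/2$ would show that $\alpha_x$ has weight less than $\ell$.
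\end{proof}

\section{Three lemmas}\label{seclemmas}

As in~\cite{gs,gh,bghjn}, we shall split a vector by subtracting an average that is nearly integer-valued. Our vectors, however, appear at different positions in a word, and an average can only be subtracted from a vector that appears no earlier than all of its constituents. The first lemma finds such an average.

Fix a word $w$ and a nonempty finite linearly ordered set $I$. A \emph{family} over $I$ consists of an index $e<n$ and, for each $i\in I$, a time $0\le t_i\le|w|$, an integer function $g_i$, and a vector $v_i$ that $e$-represents $g_i$. We require that $t_i$ be nondecreasing in $i$ and that $\norm{v_i}^2\le n/16$. In particular, $\norm{g_i}_\infty\le n/8$. For a set $S\subseteq I$ with last element $m$, let $\lambda(S)$ be the least squared norm of a point in the convex hull of
\[\bigl\{T_{w[t_i,t_m]}v_i:i\in S\bigr\}.\]
The \emph{spread} of the family is $\max_i\norm{v_i}^2-\lambda(I)$.

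\begin{lemma}\label{lemaverage}
Suppose that finitely many families over $I$ are given, and that their spreads sum to at most $\Lambda$. There is a set $S\subseteq I$ with $|S|\ge\exp(-400n\Lambda)|I|$ and last element $m$ that has the following property. For each of the families, there are an integer function $h$ and a convex combination
\[k=\sum_{i\in S}p_iT_{w[t_i,t_m]}v_i,\qquad p_i\le2/|S|,\]
such that
\begin{itemize}\setlength\itemsep{-2pt}
\item[i)] for every word $u$, we have $g_i(w[t_i,t_m]u)=h(u)$ for all but at most $2\delta|S|$ of the $i\in S$;
\item[ii)] the vectors $k$ and $v_m-k$ respectively $(e+1)$-represent $h$ and $g_m-h$; and
\item[iii)] $\norm k^2+\norm{v_m-k}^2\le\norm{v_m}^2+1/20$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa=1/(400n)$, and choose a nonempty $S\subseteq I$ to maximize $\kappa\log|S|+\sum\lambda(S)$, the sum being over the families. Comparing $S$ with $I$ gives the bound on $|S|$.

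Let $S'\subseteq S$ have last element $m'$. In each family, the contraction $T_{w[t_{m'},t_m]}$ maps the convex hull that defines $\lambda(S')$ into the one that defines $\lambda(S)$, so $\lambda(S')\ge\lambda(S)$. By the choice of $S$, it follows that each family separately satisfies $\lambda(S')\le\lambda(S)+\kappa\log(|S|/|S'|)$. Now fix a family, and write $\lambda=\lambda(S)$ and $y_i=T_{w[t_i,t_m]}v_i$. We have shown that the convex hull of $\{y_i:i\in S'\}$ contains a point $y$ with
\begin{equation}\label{eqstable}
\norm y^2\le\lambda+\kappa\log\bigl(|S|/|S'|\bigr).
\end{equation}

For each $u$, let $h(u)$ be one of the integers $g_i(w[t_i,t_m]u)$, $i\in S$, that is a median of them. Suppose that more than $\delta|S|$ of these integers exceed $h(u)$. Apply~\eqref{eqstable} to the set of those indices and to its complement in $S$. We get points $y_+$ and $y_-$ of squared norm at most $\lambda+\kappa\log(1/\delta)\le\lambda+1/200$ with $\hat y_+(u)-\hat y_-(u)\ge0.98$. By~\eqref{eqmid}, their midpoint has squared norm less than $\lambda$, which is impossible. The values below $h(u)$ are treated in the same way, and (i) follows.

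Let $k$ be a shortest vector of the form $\sum p_iy_i$, where $p$ is a probability vector with all $p_i\le2/|S|$. By (i),
\[\norm{\hat k-h}_\infty\le\eps_e+4\delta\cdot n/4\le2\eps_e,\]
which gives (ii).

The set $S'=\{j\in S:p_j<2/|S|\}$ contains at least half of $S$. For $j\in S'$, the vector $k$ may be moved slightly towards $y_j$ without violating the constraints, so $\langle k,y_j\rangle\ge\norm k^2$. Hence no point in the convex hull of these $y_j$ is shorter than $k$, and~\eqref{eqstable} gives $\norm k^2\le\lambda+\kappa$. Since $y_m=v_m$, for $s\in(0,1]$ we have
\[\lambda\le\norm{k+s(v_m-k)}^2\le\lambda+\kappa+2s\langle k,v_m-k\rangle+s^2n/4.\]
Taking $s=1/(10n)$ yields $2\langle k,v_m-k\rangle\ge-1/20$, which is (iii).
\end{proof}

We call $h$ the \emph{consensus} of the family on $S$. A family is \emph{separated} if $(g_i)_{w[t_i,t_j]}\ne g_j$ whenever $i<j$. The second lemma implies that a large separated family of atoms has consensus zero.

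\begin{lemma}\label{lemsplit}
In Lemma~\ref{lemaverage}, consider a separated family in which the pairs $(g_i,e)$ all have weight $\ell$ and the $v_i$ are witnesses for them. If $|S|\ge4$ and $h\ne0$, then the decomposition $(h,g_m-h;e+1)$ has score less than $e+\ell$.

Consequently, for each word $u$ there are at most $4n^2\exp(25n^2)$ atoms $(a,e)$ with $a(u)\ne0$.
\end{lemma}

\begin{proof}
If $g_m\ne h$, then parts (ii) and (iii) of Lemma~\ref{lemaverage} give
\[\ell_{e+1}(h)+\ell_{e+1}(g_m-h)\le\lceil20\norm{v_m}^2\rceil+2-8=\ell-2.\]
Suppose instead that $g_m=h$, and again write $y_i=T_{w[t_i,t_m]}v_i$. For $i<j$ in $S$, the vectors $T_{w[t_i,t_j]}v_i$ and $v_j$ represent different functions. Applying~\eqref{eqmid} and then a contraction, we find that $\norm{(y_i+y_j)/2}^2\le(\ell+4)/20-0.24$. As $\sum p_i^2\le1/2$, convexity gives
\[\norm k^2\le\sum_{i,j\in S}p_ip_j\Bigl\lVert\frac{y_i+y_j}2\Bigr\rVert^2\le\frac{\ell+4}{20}-0.12,\]
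so $\ell_{e+1}(h)\le\ell-2$. In both cases the score is at most $e+\ell-1$.

If the last statement failed, then at least $4\exp(25n^2)$ atoms with the same index and weight would be nonzero at $u$. Take finitely many of them, at least this number, and give them all the time $0$. They form a separated family of spread at most $n/16$. Thus $|S|\ge4$ and $h(u)\ne0$, and $(g_m,e)$ is not an atom after all.
\end{proof}

The third lemma says that a break that loses little weight cannot move a witness far.

\begin{lemma}\label{lemclose}
Let $(\alpha,x)$ be a break, where $\alpha=(a,e)$ has witness $v$, and put $z=T_xv$. Let $(b_1,\ldots,b_r;e')$ be the optimal decomposition of $\alpha_x$, listed in any order, with $r\ge1$ and witnesses $k_1,\ldots,k_r$. If $\Delta=\ell_e(a)-\ell_{e'}(b_1)$, then
\[\sum_{j=2}^r\ell_{e'}(b_j)\le\Delta,\qquad20\norm z^2>\ell_{e'}(b_1)+3,\qquad\hbox{and}\qquad\norm{z-k_1}^2\le\Delta.\]
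\end{lemma}

\begin{proof}
Comparing with the decomposition $(a_x;e)$, and using $e'\ge e$, we obtain
\[\sum_{j=1}^r\ell_{e'}(b_j)\le\lceil20\norm z^2\rceil-4\le\ell_e(a).\]
This gives the first two claims. We have $\Delta\ge1$ by Proposition~\ref{propatoms}, and hence, with~\eqref{eqweight},
\[r\le1+\frac\Delta{16},\qquad\sum_{j=2}^r\norm{k_j}^2\le\frac\Delta{16},\qquad\norm z^2-\norm{k_1}^2\le\frac{\Delta+1}{20}\le\frac\Delta{10}.\]

We compare with two further kinds of decomposition, both of index $e'+1$. First, replace $b_1$ and $b_j$ by their sum, for some $j\ge2$. The sum is nonzero by optimality, and it is $(e'+1)$-represented by $k_1+k_j$. Therefore
\[1+\bigl(20\norm{k_1+k_j}^2-3\bigr)\ge\bigl(20\norm{k_1}^2-4\bigr)+\bigl(20\norm{k_j}^2-4\bigr),\]
that is, $-2\langle k_1,k_j\rangle\le0.3$.

Second, let $q=z-k_1-\cdots-k_r$, so that $\norm{\hat q}_\infty\le(r+1)\eps_{e'}$. The vector $k_1+q/(4r)$ then $(e'+1)$-represents $b_1$, and optimality gives $\norm{k_1+q/(4r)}^2\ge\norm{k_1}^2-0.1$. Expanding this and applying the Cauchy--Schwarz inequality to the $r$ terms $z-k_1,-k_2,\ldots,-k_r$ of $q$, we get
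\[-2\langle k_1,q\rangle\le0.4r+\frac{\norm q^2}{4r}\le0.4r+\frac14\Bigl(\norm{z-k_1}^2+\frac\Delta{16}\Bigr).\]
Now
\[\norm{z-k_1}^2=\norm z^2-\norm{k_1}^2-2\langle k_1,q\rangle-2\sum_{j=2}^r\langle k_1,k_j\rangle,\]
and so
\[\frac34\norm{z-k_1}^2\le\frac\Delta{10}+\frac\Delta{64}+0.4+0.7(r-1)\le\frac34\Delta.\qedhere\]
\end{proof}

\section{The main argument}

Our plan is to decompose a function into atoms and to follow each atom as a word is read. Calm steps are reversible, by Proposition~\ref{propatoms}. At a break we decompose again, and this can happen at most $n$ times in succession. The obstacle is that an automaton running backwards has to know where the last break took place, and the number of positions is unbounded. The key lemma shows that only boundedly many breaks can lead into a given sequence of calm steps, however long it is.

For an atom $\beta$, a letter $x$, and an integer $\Delta\ge1$, let $P(\beta,x,\Delta)$ be the set of atoms $\alpha$ such that $(\alpha,x)$ is a break, $\beta$ is a piece of $\alpha_x$, and the weight of $\alpha$ exceeds that of $\beta$ by exactly $\Delta$. Put $D=8n\exp(2400n)$.

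\begin{lemma}[Key lemma]\label{lemkey}
Let $w=x_1\cdots x_N$, and let $\beta_1,\ldots,\beta_N$ be atoms such that, for $2\le t\le N$, the step $(\beta_{t-1},x_t)$ is calm and leads to $\beta_t$. Then for every $\Delta\ge1$,
\[\sum_{t=1}^N\bigl|P(\beta_t,x_t,\Delta)\bigr|\le D^\Delta.\]
\end{lemma}

\begin{proof}
Write $\beta_t=(b_t,e')$, let $\ell$ be the common weight of these atoms, and put $W=(\ell+4)/20$. Suppose that there are more than $D^\Delta$ pairs $(t,\alpha)$ with $\alpha\in P(\beta_t,x_t,\Delta)$. For each one, list the pieces of $\alpha_{x_t}$ with $\beta_t$ first. By Lemma~\ref{lemclose}, the weights of the other pieces form a sequence of positive integers with sum at most $\Delta$, and there are $2^\Delta$ such sequences. Hence we can find a finite set of pairs $(t_i,\alpha_i)$, $i\in I$, with
\[|I|\ge4\exp(2400n\Delta),\]
that all give the same sequence, and in which the atoms $\alpha_i=(a_i,e)$ all have the same index. Order $I$ so that the $t_i$ are nondecreasing. Let $v_i$ be a witness for $\alpha_i$, and write the optimal decomposition as
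\[(a_i)_{x_{t_i}}=b_i^1+\cdots+b_i^r,\qquad b_i^1=b_{t_i},\]
with witnesses $k_i^1,\ldots,k_i^r$. We consider $r+1$ families over $I$. Family $0$ has index $e$ and consists of the triples $(t_i-1,a_i,v_i)$. For $1\le j\le r$, family $j$ has index $e'$ and consists of the triples $(t_i,b_i^j,k_i^j)$.

We first bound their spreads. Those of families $2,\ldots,r$ sum to at most $\Delta/16$, by~\eqref{eqweight}. Let $i_*$ be the last element of $I$, and put $U_i=T_{w[t_i,t_{i_*}]}$ and $k_*=k_{i_*}^1$. Every convex combination of the vectors $U_ik_i^1$ is an $e'$-representative of $b_{t_{i_*}}$, so its squared norm lies between $W-1/20$ and $W$. Thus family $1$ has spread at most $1/20$. It also follows that
\[\norm{k_i^1}^2-\norm{U_ik_i^1}^2\le1/20\qquad\hbox{and}\qquad\norm{U_ik_i^1-k_*}^2\le1/5,\]
the latter by the parallelogram law.

For family $0$, put $z_i=T_{x_{t_i}}v_i$ and $y_i=U_iz_i$. Lemma~\ref{lemclose} gives $\norm{z_i-k_i^1}^2\le\Delta$ and $\norm{z_i}^2>W-1/20$. As $U_i$ is a contraction, the map $v\mapsto(\norm v^2-\norm{U_iv}^2)^{1/2}$ is a seminorm that is dominated by the norm. Therefore
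\[\norm{y_i}^2\ge\norm{z_i}^2-\bigl(\sqrt{1/20}+\sqrt\Delta\bigr)^2\ge W-2\Delta,\]
while $\norm{y_i-k_*}^2\le(\sqrt\Delta+\sqrt{1/5})^2\le3\Delta$. Any convex combination $y=\sum p_iy_i$ then has
\[\norm y^2=\sum p_i\norm{y_i}^2-\sum p_i\norm{y_i-y}^2\ge\sum p_i\norm{y_i}^2-\sum p_i\norm{y_i-k_*}^2\ge W-5\Delta.\]
The $y_i$ are the images, under one further contraction, of the vectors that define $\lambda(I)$ for family $0$. So $\lambda(I)\ge W-5\Delta$, whereas $\norm{v_i}^2\le W+\Delta/20$. Altogether, the spreads sum to at most $6\Delta$.

Lemma~\ref{lemaverage} now supplies a set $S$ with $|S|\ge4$, its last element $m$, and consensus functions $h^0,\ldots,h^r$. We claim that family $0$ is separated. Let $i<j$. If $t_i=t_j$, then $a_i\ne a_j$. If $t_i<t_j$ and $a_j$ were the shift of $a_i$ by $x_{t_i}\cdots x_{t_j-1}$, then we could shift the optimal decomposition of $(\alpha_i)_{x_{t_i}}$ to a decomposition of $\alpha_j$. By Proposition~\ref{propatoms}(ii), its score would be smaller than the height of $\alpha_i$, which is also the height of $\alpha_j$. This is impossible, and the claim is proved. Since $\alpha_m$ is an atom, Lemma~\ref{lemsplit} shows that $h^0=0$.

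We have $2\delta(r+1)<1$. So for each word $u$, some $i\in S$ agrees with the consensus at $x_{t_m}u$ in family $0$ and at $u$ in all the other families. It follows that
\[h^1(u)+\cdots+h^r(u)=h^0(x_{t_m}u)=0.\]
Moreover, $h^1=b_{t_m}=b_m^1$. Hence
\[(a_m)_{x_{t_m}}=\sum_{j=2}^r(b_m^j-h^j).\]
For each $j$ we have $\ell_{e'+1}(b_m^j-h^j)\le\ell_{e'}(b_m^j)$. This is clear if $h^j=0$. Otherwise it follows from parts (ii) and (iii) of Lemma~\ref{lemaverage}, because a vector representing $h^j$ has norm at least $0.99$. We have thus found a decomposition of index $e'+1$ that saves the whole weight $\ell\ge16$ of the first piece, contradicting optimality.
\end{proof}

We prove the main theorem in a stronger form, which treats words of all lengths simultaneously and tolerates a small error.

\begin{theorem}[Generalized main theorem]\label{thmgeneral}
Let $\gamma\ge1$, let $(T_x)_{x\in\Sigma}$ be contractions on a real Hilbert space, and let $\norm\xi\le\gamma$ and $\norm\eta\le1$. If $f:\Sigma^*\to\ZZ$ satisfies
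\[\bigl|f(w)-\langle T_w\xi,\eta\rangle\bigr|\le2^{-40\gamma^2}\]
for all $w$, then $f$ is a signed sum of $2^{O(\gamma^4)}$ blocky functions.
\end{theorem}

\begin{proof}
Take $n=\lceil20\gamma^2\rceil$. Then $2^{-40\gamma^2}\le\eps_0$, so $(f,0)$ has height at most $n$. A \emph{run} on a word $w=x_1\cdots x_N$ selects a piece $\alpha_0$ of $(f,0)$ and then, for $t=1,\ldots,N$, a piece $\alpha_t$ of $(\alpha_{t-1})_{x_t}$. Pieces are selected by their positions in the optimal decomposition. By induction on $N$, the shift $f_w$ is the sum over all runs of the functions $a_N$, where $\alpha_N=(a_N,e_N)$. In particular,
\begin{equation}\label{eqruns}
f(w)=\sum_{\text{runs on }w}a_N(\varnothing).
\end{equation}

There is nothing to select at a calm step. The \emph{type} of a run with $s$ breaks is the list $(j_0;j_1,\Delta_1;\ldots;j_s,\Delta_s)$, where $j_0$ is the position of $\alpha_0$, and where $j_i$ and $\Delta_i$ are the position selected and the weight lost at the $i$th break. The times of the breaks are not recorded. We have $j_i\le n$, $\Delta_i\ge1$, and $\sum\Delta_i\le n$, so there are at most $n(n^2+1)^n$ types. Each word has at most one run of each type.

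The sets $P(\beta,x,\Delta)$ are finite by Lemma~\ref{lemkey}; number the elements of each one, starting from $1$. For every type that occurs, we define an automaton.

\medbreak\noindent{\bf Automaton R} ({\it Follow the run of a given type\/}).\enspace
The states are the tuples $(\alpha;c_1,\ldots,c_i)$, where $\alpha$ is an atom, $0\le i\le s$, and the counters $c_1,\ldots,c_i$ are positive integers. The initial state is the $j_0$th piece of $(f,0)$, with no counters. The letter $x$ acts as follows.
\begin{itemize}\setlength\itemsep{-2pt}
\item[\textbf{R1.}] [Calm step.] If $(\alpha,x)$ is calm, replace $\alpha$ by $\beta=\alpha_x$. If $i\ge1$, also add $|P(\beta,x,\Delta_i)|$ to $c_i$.
\item[\textbf{R2.}] [Break.] Suppose that $i<s$, that $\alpha_x$ has a $j_{i+1}$th piece $\beta$, and that $\alpha\in P(\beta,x,\Delta_{i+1})$. Replace $\alpha$ by $\beta$, and append a new counter $c_{i+1}$ equal to the number of $\alpha$ in this set.
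\item[\textbf{R3.}] [Reject.] In all other cases the action is undefined.
\end{itemize}

Each letter acts injectively. Indeed, suppose that $x$ has led to the state $(\beta;c_1,\ldots,c_i)$. If $i\ge1$ and $c_i\le|P(\beta,x,\Delta_i)|$, then rule R1 cannot have been used, since counters are positive. So R2 was used, and $c_i$ identifies the previous atom. In all other cases R2 cannot have been used. So R1 was, and Proposition~\ref{propatoms}(iii) identifies the previous atom. Either way, the previous counters are determined too.

After reading $w$, the automaton is in a state with $s$ counters if and only if $w$ has a run of the given type, and the atom in that state is then $\alpha_N$. Each counter $c_i$ is at most a sum of the kind estimated in Lemma~\ref{lemkey}, taken over the $i$th break and the calm steps that follow it. Hence $c_i\le D^{\Delta_i}$, and at most $D^n$ lists of $s$ counters can occur. By Lemma~\ref{lemsplit}, there are therefore at most $4n^2\exp(25n^2)D^n$ reachable states $q=((a,e);c_1,\ldots,c_s)$ with $a(\varnothing)\ne0$.

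Taking one of these states as the accepting state gives a blocky function $B_q$, and the runs of our type contribute $\sum_qa(\varnothing)B_q(w)$ to~\eqref{eqruns}. Since $|a(\varnothing)|\le n$, the total number of signed terms is at most
\[n(n^2+1)^n\cdot4n^2\exp(25n^2)D^n\cdot n=2^{O(n^2)}=2^{O(\gamma^4)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We may assume that $A\ne0$, so that $\gamma\ge1$. Factor $A/(2\gamma)$ as in~\eqref{eqfactor} with all the $T_j(x)$ contractions. Let $\Sigma$ be the disjoint union of the $X_j$, and regard $H=H_0\oplus\cdots\oplus H_d$ as a real Hilbert space. For $x\in X_j$, let $T_x$ act as $T_j(x)$ on $H_{j-1}$ and as zero on the other summands. With $\xi=2\gamma\in H_0$ and $\eta=1\in H_d$, the function $\langle T_w\xi,\eta\rangle$ equals $A$ on the words in $X_1\cdots X_d$ and vanishes on all others. Apply Theorem~\ref{thmgeneral} and restrict to these words.
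\end{proof}

Two special cases of the construction are classical. If $\Sigma$ is a group and $T_x=\rho(x)^{-1}$ for a unitary representation $\rho$, then every shift can be undone and every step is calm. The automata are then group actions and the functions $B_q$ are indicators of cosets, which gives the Cohen--Host theorem for discrete groups. If $\Sigma$ has one letter, then a blocky function is periodic or is supported on a single word. This gives the integer case of Helson's theorem~\cite{helson}: if the Fourier coefficients $\hat\mu(0),\hat\mu(1),\ldots$ of a measure on the circle are integers, then they are eventually periodic. The same dichotomy is behind the lower bound.

\begin{proof}[Proof of Proposition~\ref{proplower}]
Let $A_d$ be the indicator of $x_1+\cdots+x_d\le m$ on $\{0,1\}^d$. It is the integral of the tensors $\prod_j\exp(i\theta x_j)$ against the Dirichlet kernel of order $m$, so $\normmul{A_d}=O(\log m)$. Suppose that for every $d$ we can write $A_d=\sum_{i=1}^m\sigma_iB_i$ with signs $\sigma_i$ and blocky, possibly zero, tensors $B_i$.

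Fix $M$ and let $d$ be large. By Ramsey's theorem there are $2M$ coordinates such that, on inputs supported on them, each $B_i$ is a function $b_i$ of the number of ones. Flattening between the first $M$ and the last $M$ of these coordinates shows that the matrices $(b_i(s+t))_{0\le s,t\le M}$ are blocky. Letting $M\to\infty$ along a suitable subsequence, we obtain signs $\sigma_i$ and sequences $b_i$ such that each matrix $(b_i(s+t))_{s,t\ge0}$ is blocky and $\sum\sigma_ib_i$ is the indicator of $\{0,\ldots,m\}$.

If $b_i(s)=b_i(s+p)=1$ with $p\ge1$, then rows $0$ and $p$ of the matrix meet, and so $b_i$ has period $p$. Thus each $b_i$ is periodic or is supported on one point. The periodic terms have a finitely supported sum, which must be zero. The remaining terms cover at most $m$ points, a contradiction.
\end{proof}

\section{Herz--Schur multipliers}

A factorization of the matrix $(f(yu))$ comes with no action of $G$, so translation need not preserve weights. We get around this by using only atoms that are built from translates of $f$ through operations that commute with translation.

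\begin{proof}[Proof of Theorem~\ref{thmherz}]
If $f$ is a coefficient of a uniformly bounded representation $\rho$, then $f(yu)=\langle\rho(u)\xi,\rho(y)^*\eta\rangle$ is a Schur multiplier. Conversely, suppose that $f(yu)=\langle v_u,\eta_y\rangle$ in a real Hilbert space, with $\norm{v_u}\le\gamma$, $\norm{\eta_y}\le1$, and $\gamma\ge1$. Put $n=\lceil20\gamma^2\rceil$ and $\hat v(y)=\langle v,\eta_y\rangle$, and define weights and decompositions of functions on $G$ as in Section~\ref{secatoms}. When all times are zero, Lemmas~\ref{lemaverage} and~\ref{lemsplit} use only that $v\mapsto\hat v$ is linear and that $\norm{\hat v}_\infty\le\norm v$, so they apply here. For a function $g$ on $G$, let $(\rho(u)g)(y)=g(yu)$.

Say that $h$ is a \emph{consensus} of a nonempty finite list $(g_i)_{i\in S}$ of integer functions if, at each point of $G$, it agrees with all but at most $2\delta|S|$ of them. Let $\mathcal K$ be the smallest set that contains $0$ and the functions $\pm\rho(u)f$ and is closed under consensus. Negation and translation commute with consensus, so $\mathcal K$ is closed under these too.

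We claim that for each $g\in\mathcal K$ there is a vector $v$ with
\begin{equation}\label{eqtrade}
\norm{\hat v-g}_\infty\le\eps_0\bigl(1-\norm v^2/\gamma^2\bigr).
\end{equation}
In particular, $\norm v\le\gamma$ and $v$ $0$-represents $g$. The claim holds for the generators. Let $h$ be a consensus of functions $g_i$ for which it holds, with vectors $v_i$. If one function makes up more than half of the list, then it equals $h$. Otherwise, the mean $v=\ex_iv_i$ satisfies $\ex_i\norm{v_i}^2-\norm v^2=\frac12\ex_{i,j}\norm{v_i-v_j}^2\ge0.24$, and so
\[\norm{\hat v-h}_\infty\le\eps_0\Bigl(1-\frac{\norm v^2+0.24}{\gamma^2}\Bigr)+2\delta\cdot\frac n4.\]
As $n\delta/2\le\eps_0/(40\gamma^2)$, this proves~\eqref{eqtrade}.

Let $\mathcal K_e$ be the set of sums of $2^e$ elements of $\mathcal K$. A decomposition $(b_1,\ldots,b_r;e')$ is \emph{restricted} if all the $b_j$ lie in $\mathcal K_{e'}$. A \emph{restricted atom} is a pair $(a,e)$ of height at most $n$, with $0\ne a\in\mathcal K_e$, that has no restricted decomposition of score smaller than its height. Let $\mathcal A$ be the set of functions that occur in restricted atoms; they are bounded by $n$. As in Proposition~\ref{propatoms}(i), a restricted decomposition of minimal score writes each $g\in\mathcal K$ as a sum of at most $n$ members of $\mathcal A$. Since $\mathcal A\subseteq\mathcal K_n$, every translate of a member of $\mathcal A$ is a sum of at most $R=n2^n$ members of $\mathcal A$.

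Next we show that, for each $y\in G$, at most $E=4n^2\exp(25n^22^n)$ members of $\mathcal A$ are nonzero at $y$. If not, there is a finite set of at least $4\exp(25n^22^n)$ restricted atoms $(a_i,e)$, of the same index and weight, with $a_i(y)\ne0$. Write $a_i=\sum_{j\le2^e}g_i^j$ with $g_i^j\in\mathcal K$. Apply Lemma~\ref{lemaverage} to the family $(a_i)$ with its witnesses, together with the $2^e$ families $(g_i^j)$ with the vectors from~\eqref{eqtrade}. There are at most $2^n$ families, each of spread at most $n/16$, so $|S|\ge4$. Let $h$ and $h^j$ be their consensus functions. Then $h^j\in\mathcal K$, and $h=\sum_jh^j$ because $2\delta\cdot2^n<1$. Hence the decomposition $(h,a_m-h;e+1)$ is restricted. As $h(y)\ne0$, Lemma~\ref{lemsplit} gives a contradiction.

Fix $u\in G$, and for each $a\in\mathcal A$ choose an expression
\[\rho(u)a=\sum_{b\in\mathcal A}M_u(b,a)\,b\]
with nonnegative integer coefficients whose sum is as small as possible. The column sums of $M_u$ are at most $R$. We claim that its row sums are also bounded in terms of $\gamma$. Encode the expression for $\rho(u)a$ by the set of pairs $(b,j)$ with $1\le j\le M_u(b,a)$. The sunflower lemma~\cite{er} says that any sufficiently long list of sets of size at most $R$, with repetitions allowed, contains $(R+1)E+1$ sets whose pairwise intersections all equal a single core. So a row with too large a sum would give such a sunflower with a nonempty core. Let $y\in G$. Among the functions $a$ in the sunflower, at most $E$ have $a(yu)\ne0$, and at most $RE$ use a pair $(b,j)$ outside the core with $b(y)\ne0$. Evaluating the expression for a remaining $a$ at $y$, we see that the functions in the core sum to zero there. As $y$ was arbitrary, the core can be deleted from the expressions, contradicting their minimality. This proves the claim. By Schur's test, the operators $M_u$ are uniformly bounded on $\ell^2(\mathcal A)$.

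For $c\in\ell^2(\mathcal A)$, let $Jc=\sum_ac(a)a$. This sum is finite at each point, and $\norm{Jc}_\infty\le n\sqrt E\norm c$. Give the range $\mathcal H$ of $J$ the Hilbert space norm of $\ell^2(\mathcal A)/\ker J$. We have $\rho(u)Jc=JM_uc$, so $\rho$ is a uniformly bounded representation on $\mathcal H$. Finally, $f$ has norm at most $n$ in $\mathcal H$, and $f(u)$ is the value of $\rho(u)f$ at the identity of $G$. Evaluation at the identity is a functional of norm at most $n\sqrt E$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corflat}]
Flattening does not increase the norm. For the converse, let $G$ be the free monoid on the disjoint union of the $X_j$, and let $f$ equal $A$ on $X_1\cdots X_d$ and vanish elsewhere. Apart from zero rows and columns, the matrix $(f(yu))$ is the direct sum of the flattenings of $A$, including a bounded row for $j=0$ and a bounded column for $j=d$. It is therefore a Schur multiplier. Theorem~\ref{thmherz} gives $A(x_1,\ldots,x_d)=\langle\rho(x_1)\cdots\rho(x_d)\xi,\eta\rangle$, and taking adjoints puts this in the form~\eqref{eqfactor}.
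\end{proof}

\section{The projective norm}

We begin by identifying the contractive idempotents.

\begin{proposition}\label{propabelian}
A boolean tensor $B$ on $X\times Y\times Z$ has $\normproj B\le1$ if and only if it is the indicator of an equation $f(x)+g(y)+h(z)=0$, where $f$, $g$, and $h$ take values in an abelian group.
\end{proposition}

\begin{proof}
Such an indicator is the average of $\chi(f(x))\chi(g(y))\chi(h(z))$ over the characters $\chi$ of the group. Conversely, let $\normproj B\le1$. After absorbing a phase into $a$, we may represent $B$ by a positive measure $\mu$ of mass at most $1$. If $B(x,y,z)=1$, then $\mu$ has mass $1$ and $a(x)b(y)c(z)=1$ almost everywhere. Let $\Gamma$ be the abelian group generated by the disjoint union of $X$, $Y$, and $Z$, with the relation $x+y+z=0$ for each point of the support of $B$. Any triple with $x+y+z=0$ in $\Gamma$ is an integer combination of finitely many such points. So it too has $a(x)b(y)c(z)=1$ almost everywhere, and lies in the support.
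\end{proof}

Fix an integer $c\ge2$ with $c/(c-1)\le1+\eps$. Call a pair of strings in $\NN^{cq}$ \emph{near} if they differ in exactly $q$ positions, and \emph{far} if they differ in all $cq$ positions. In our example, the third variable will serve to guarantee that every pair is near or far. We need to know that a few blocky matrices cannot distinguish these two cases.

\begin{lemma}\label{lemramsey}
For each $q\ge1$ there is a finite set $Z_q$ of near and far pairs in $\NN^{cq}$ with the following property. For any $q$ blocky matrices on $\NN^{cq}\times\NN^{cq}$, there are a near pair and a far pair in $Z_q$ such that each of the matrices takes the same value on both.
\end{lemma}

\begin{proof}
Let $Z_q$ consist of all near and far pairs in $[N]^{cq}$, where $N$ is large, and let $B_1,\ldots,B_q$ be blocky. Given $a_p<b_p$ in $[N]$ for each position $p$, and a set $S\subseteq[cq]$, let $a^S$ be the string that equals $b$ on $S$ and $a$ elsewhere. Colour the tuple of pairs $(\{a_p,b_p\})_p$ by the list of all values $B_i(a,a^S)$. The product Ramsey theorem~\cite{grs} gives a four-element subset of $[N]$ for each position such that all tuples of pairs from these subsets have the same colour. Discard the largest element of each subset and rename the others $1,2,3$. Then for strings $u\le v$ in $\{1,2,3\}^{cq}$, the value $B_i(u,v)$ depends only on the set $\{p:u_p<v_p\}$. Let $\mathcal S_i$ be the collection of sets for which it is $1$.

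If a blocky matrix is $1$ at $(u,v)$, $(u',v)$, and $(u',v')$, then it is $1$ at $(u,v')$. Let $R\subseteq S\in\mathcal S_i$. Make all four strings equal outside $S$, and on $S$ take $u'=1$, $u=2$, and $v=3$, with $v'=3$ on $R$ and $v'=2$ on $S\setminus R$. This shows that $R\in\mathcal S_i$. Next let $S,S'\in\mathcal S_i$, so that $\emptyset\in\mathcal S_i$. Take all entries of the four strings to be $2$, except that $u=1$ on $S$ and $v'=3$ on $S'$. This shows that $S\cup S'\in\mathcal S_i$.

So either $\mathcal S_i$ contains every subset of $[cq]$, or some position $p_i$ lies in none of its members. A set of size $q$ that contains all the $p_i$ belongs to the same collections $\mathcal S_i$ as $[cq]$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmproj}]
Consider the finite sequences $u=(u_1,\ldots,u_N)$ with $u_q\in\NN^{cq}$. Let $X=Y$ be the set of pairs $(q,u)$ with $q$ at most the length of $u$. Let $Z$ be the set of pairs $(u,v)$ of sequences of equal length in which each $(u_q,v_q)$ is near or far. These sets are countable. Put $A((q,u),(q',v),z)=1$ if
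\[q=q',\qquad z=(u,v),\qquad\hbox{and}\qquad(u_q,v_q)\hbox{ is near},\]
and put it equal to $0$ otherwise.

For $\theta\in(0,1]$, define $B_\theta$ in the same way, but with the last condition replaced by the requirement that $u_q$ and $v_q$ agree in position $\lceil cq\theta\rceil$. Then $B_\theta$ is a conjunction of equalities between functions of single variables, so $\normproj{B_\theta}\le1$ by Proposition~\ref{propabelian}. The average of $B_\theta$ over $\theta$ is $(1-1/c)A$, and the unit ball of the norm is convex and pointwise closed. Hence $\normproj A\le1+\eps$.

Suppose that $A$ is a linear combination of the indicators $B_i$ of equations $f_i(x)+g_i(y)+h_i(z)=0$, for $1\le i\le L$. Choose $K$ with $2^K>(K+1)^L$, and let $q_1=LK^2$ and $q_{j+1}=q_j|Z_{q_j}|$. For $(u,v)\in Z$ of length $q_K$, and for $i\le L$ and $j,j'\le K$, consider the test
\begin{equation}\label{eqtest}
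f_i(q_j,u)+g_i(q_j,v)=f_i(q_{j'},u)+g_i(q_{j'},v).
\end{equation}
After rearranging, each of these $LK^2$ tests compares a function of $u$ with a function of $v$, so it is a blocky matrix.

Fix the components of $(u,v)$ other than $q_1,\ldots,q_K$ arbitrarily. Each test, together with each choice of the components $q_j$ from $Z_{q_j}$ for $j<K$, gives a blocky matrix in component $q_K$. There are $q_K$ such matrices, so Lemma~\ref{lemramsey} provides a near pair and a far pair for that component that are interchangeable in all of them. Fix one of the two, and repeat the argument with component $q_{K-1}$, and so on. Combining these choices gives $2^K$ elements $z=(u,v)$ of $Z$ on which all the tests~\eqref{eqtest} have the same outcomes, and on which the vector
\begin{equation}\label{eqvector}
\bigl(A((q_j,u),(q_j,v),z)\bigr)_{j\le K}
\end{equation}
takes every value in $\{0,1\}^K$.

For each $i$, the outcomes of the tests determine a partition of $[K]$, according to the value of $f_i(q_j,u)+g_i(q_j,v)$. The set of $j$ for which $B_i((q_j,u),(q_j,v),z)=1$ is empty or is one class of this partition. Therefore~\eqref{eqvector} takes at most $(K+1)^L<2^K$ values on our elements $z$, a contradiction.
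\end{proof}

\paragraph{Concluding remarks.}
The best bound in Theorem~\ref{thmmain} lies between $2^{\Omega(\gamma)}$ and $2^{O(\gamma^4)}$, and we have not determined it. One factor of $\gamma^2$ in our exponent is the total weight that can be lost along a run, and the other is the factor $1/\kappa$ in Lemma~\ref{lemaverage}. We do not improve the bound for matrices, nor do we know whether it can be made polynomial. The flattenings of the tensors in Proposition~\ref{proplower} have block complexity $O(\log m)$, so that example does not rule this out. It does show that a proof of a subexponential bound for matrices could not be uniform in the number of variables.

\paragraph{Related work.}
Averaging over a set on which an integer function is almost constant goes back to Green and Sanders~\cite{gs}, and was brought to Schur multipliers in~\cite{gh}. For a single family with all times equal, Lemmas~\ref{lemaverage} and~\ref{lemsplit} are a variant of the key lemma of~\cite{bghjn}. That paper also uses the distance from the origin to a convex hull as a potential, as well as the midpoint estimate~\eqref{eqmid}. Carenini used its key lemma equivariantly to reprove the Cohen--Host theorem, with the bound $2^{O(\gamma^4)}$ for finite groups (see~\cite[Section~4]{bghjn}), so the group case of Theorem~\ref{thmgeneral} is not claimed as new. What the general case needs in addition is averaging across positions in a word, the optimal decompositions behind Lemma~\ref{lemkey}, and the counters.

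With finitely many states, the blocky functions are the indicators of D.~Angluin's zero-reversible languages~\cite{angluin}. Blocky tensors correspond to the permutation branching programs of unbounded width with one accepting vertex that were studied by W.~Hoza, E.~Pyne, and S.~Vadhan~\cite{hpv}. M.~Bo\.zejko and G.~Fendler~\cite{bf} realized Littlewood functions, which include the indicators of free sets, as coefficients of uniformly bounded representations; for integer-valued functions, Theorem~\ref{thmherz} extends this to all Herz--Schur multipliers. The use of Ramsey's theorem in Lemma~\ref{lemramsey} follows a standard method for lower bounds against equality queries; see, for example,~\cite{fhhh}.

\end{document}
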